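\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SNT}{\mathrm{SNT}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\done}{\quad$\Box$\par\bigskip}
\numberwithin{equation}{section}

\title{On Whitehead's $n$-type problem for rational spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two simply connected spaces of finite type with the same $n$-type for all $n$
have been believed to have the same rational homotopy type. We show that this
is false. We construct a space $X$ for which $\SNT(X)$ is uncountable, compute
this set, and prove that the rational cohomology algebra separates all of its
members. In particular, $X$ has no non-trivial clones.

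The statement is true when the rational Hurewicz homomorphism vanishes in high
degrees. We also determine all countable fields over which minimal Sullivan
algebras are determined by their truncations.
\end{abstract}

\section{Introduction}

Spaces are assumed to be pointed, simply connected and of the homotopy type of
CW-complexes. A space is of finite type if each of its homotopy groups is
finitely generated. Fields have characteristic zero, and isomorphisms of graded
algebras preserve degrees.

Let $X^{(n)}$ be the $n$-th Postnikov section of $X$, and let $X_{(p)}$ and
$X_{(0)}$ be its localization at a prime $p$ and its rationalization. Spaces $X$
and $Y$ have the {\it same $n$-type} if $X^{(n)}\simeq Y^{(n)}$. The pointed set
$\SNT(X)$ consists of the homotopy types which have the same $n$-type as $X$ for
all $n$.

J.~H.~C.~Whitehead asked whether $\SNT(X)$ is always a single point. Adams
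\cite{A} gave a counterexample, and Gray \cite{G} gave one of finite type.
Wilkerson \cite{W} established a bijection
\begin{equation}\label{wilk}
\SNT(X)\cong {\varprojlim_n}^1\,\Aut(X^{(n)}),
\end{equation}
where $\Aut$ is the group of homotopy classes of self-equivalences. McGibbon and
M\o ller studied these sets in \cite{MM}, and in \cite{MM2} they looked for
invariants which tell their members apart. The first invariant one would try is
the rational homotopy type.

\head{Question 1.1.} {\it If two spaces of finite type have the same $n$-type
for all $n$, are their rationalizations homotopy equivalent? More generally, is
$\SNT(X_{(0)})=*$ for every $X$ of finite type?}
\bigskip

This is Whitehead's problem in rational homotopy theory. It has been regarded as
settled, because an affirmative answer is asserted in
\cite[Corollary II]{W}.\footnote{We report this corollary from memory. None of
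our proofs depends on \cite{W}, and our results do not affect the bijection
(\ref{wilk}).} The reason to expect such an answer is that the automorphism
groups of rational Postnikov sections are algebraic, and descending chains of
algebraic groups stabilize. But (\ref{wilk}) involves the groups of rational
points, and the images of these need not stabilize. We show that both parts of
the question have a negative answer. Put
\[
C=\prod_{p\ \text{odd prime}}\Z/p,
\]
and regard $\Z$ as the diagonal subgroup of $C$.

\head{Theorem 1.2.} {\it There is a space $X$ of finite type such that
\[
\SNT(X)\cong (C/\Z)/\{\pm1\}
\]
and distinct members of $\SNT(X)$ have non-isomorphic rational cohomology
algebras.}
\bigskip

Following McGibbon \cite{Mc}, a member $Y$ of $\SNT(X)$ is called a {\it clone}
of $X$ if $Y_{(p)}\simeq X_{(p)}$ for every prime $p$. Thus the clones form the
kernel of the localization map
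\[
\delta:\SNT(X)\to\prod_p\SNT(X_{(p)}).
\]

\head{Corollary 1.3.} {\it Let $X$ be the space of Theorem 1.2.
\begin{enumerate}
\item[(i)] $\SNT(X_{(0)})$ is uncountable.
\item[(ii)] The map $\delta$ is injective and not surjective. In particular, $X$
has no non-trivial clones, although $\SNT(X)$ is uncountable.
\item[(iii)] There is also a space $W$ of finite type such that $\SNT(W)=*$ and
$\SNT(W_{(0)})$ is uncountable.
\end{enumerate}}

Some positive results are classical. The answer is clearly affirmative if the
rational homotopy or the rational homology is finite dimensional. Halperin and
Stasheff \cite{HS} showed that, in finite type, a {\it prescribed} isomorphism
of rational cohomology algebras is realized by a rational homotopy equivalence
as soon as all of their finite-stage obstructions vanish. In Theorem 1.2 it is
the isomorphism of cohomology algebras itself which fails to exist. The argument
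with algebraic groups does work under the following hypothesis.

\head{Theorem 1.4.} {\it Let $X$ be of finite type. If the Hurewicz homomorphism
$\pi_n(X)\otimes\Q\to H_n(X;\Q)$ vanishes for all large $n$, then
$\SNT(X_{(0)})=*$. This applies if the algebra $H^*(X;\Q)$ or the Lie algebra
$\pi_*(\Omega X)\otimes\Q$ is finitely generated.}
\bigskip

Finally we vary the coefficients. By a {\it minimal algebra} over a field $k$ we
mean a minimal Sullivan algebra $M=(\Lambda V,d)$ such that $V=V^{\geq2}$ is
finite dimensional in each degree. We write $M^{(n)}=\Lambda V^{\leq n}$ for the
subalgebra generated by the elements of degree at most $n$. For $k=\Q$, minimal
algebras classify rational spaces with finite dimensional homotopy groups, and
$M^{(n)}$ corresponds to the $n$-th Postnikov section (see \cite{Su} or
\cite{FHT}).

\head{Theorem 1.5.} {\it For a countable field $k$ the following are equivalent.
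\begin{enumerate}
\item[(i)] Any minimal algebras $M$ and $N$ over $k$ with
$M^{(n)}\cong N^{(n)}$ for all $n$ are isomorphic.
\item[(ii)] For every finite extension $L$ of $k$ there is an $m\geq1$ such that
the group $(L^\times)^m$ of $m$-th powers is divisible.
\end{enumerate}
The implication {\rm (ii)} $\Rightarrow$ {\rm (i)} holds for fields of any
cardinality.}
\bigskip

Condition (ii) fails for every number field, and it holds for algebraically
closed and real closed fields. Hence spaces of finite type with the same
$n$-type for all $n$ always have the same {\it real} homotopy type.

Section 2 contains the counterexamples and Section 3 the positive results. For
the latter we use towers of groups $\{G_1\leftarrow G_2\leftarrow\cdots\}$. Such
a tower satisfies the Mittag-Leffler condition if, for each $n$, the image of
$G_m\to G_n$ is independent of $m$ for large $m$.

\section{Proof of Theorem 1.2 and Corollary 1.3}

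We first describe a family of minimal algebras. Let $L/k$ be a finite Galois
extension with group $\Gamma$, let $\bar k$ be an algebraic closure of $L$, and
let $p_1,p_2,\dots$ be a sequence of primes, not necessarily distinct. Put
$d_0=2$, $d_1=3$, and for $i\geq1$
\[
d_{i+1}=p_id_i+1,\qquad e_i=p_id_i-d_{i-1}>0,\qquad n_i=2p_id_i-1 .
\]
Then $2<2d_0<2d_1<n_1<2d_2<n_2<\cdots$.

Fix a basis of $L$ over $k$. If $R$ is a $k$-algebra, an element
$z\in R\otimes_kL$ has coordinates in $R$ with respect to this basis. We write
$z^\sigma=(1\otimes\sigma)z$ for $\sigma\in\Gamma$. Maps and differentials are
extended linearly to larger fields without change of notation.

Let $a=(a_1,a_2,\dots)$ be a sequence in $L^\times$. Let $M(a)$ be the free
graded commutative $k$-algebra on an element $u$ of degree $2$ and on the
coordinates of elements $x_i$ $(i\geq0)$ and $y_i$ $(i\geq1)$ of
$M(a)\otimes L$, of degrees $2d_i$ and $n_i$. It is a minimal algebra with the
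differential
\begin{equation}\label{diff}
du=dx_i=0,\qquad dy_i=x_i^{p_i}-a_ix_{i-1}u^{e_i}.
\end{equation}
For $j\geq1$ put $M_j(a)=M(a)^{(n_j)}$. It has the generators with $i\leq j$ and
depends only on $a_1,\dots,a_j$. Let $A(a)$ and $A_j(a)$ be the cohomology
algebras of $M(a)$ and $M_j(a)$. The value $j=\infty$ will refer to $M(a)$ and
$A(a)$.

Over $\bar k$ we may use the $x_i^\sigma$ and $y_i^\sigma$ as generators in
place of the coordinates. Order the elements $dy_i^\sigma$ by increasing $i$.
Each is monic in a variable $x_i^\sigma$ which does not occur in the preceding
ones. So they form a regular sequence, and $M_j(a)\otimes\bar k$ is its Koszul
complex. Therefore
\[
A_j(a)\otimes\bar k=
\bar k[u,x_i^\sigma]\big/\big((x_i^\sigma)^{p_i}-\sigma(a_i)x_{i-1}^\sigma u^{e_i}\big),
\]
with $\sigma\in\Gamma$ and $i\leq j$. This algebra has a basis consisting of the
monomials
\begin{equation}\label{basis}
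u^m\prod_{i,\sigma}(x_i^\sigma)^{m_{i,\sigma}},\qquad
m_{i,\sigma}<p_i\ \text{ for } i\geq1 .
\end{equation}
In particular, for finite $j$, $A_j(a)$ is the subalgebra of $A(a)$ generated in
degrees at most $2d_j$.

\head{Lemma 2.1.} {\it Let $1\leq j\leq\infty$. The isomorphisms
$\varphi:A_j(b)\to A_j(a)$ are exactly the maps
\begin{equation}\label{form}
\varphi(u)=su,\qquad \varphi(x_i)=s^{d_i}\lambda_ix_i^\sigma,
\end{equation}
where $s\in k^\times$, $\sigma\in\Gamma$ and $\lambda_i\in L^\times$ satisfy
\begin{equation}\label{cond}
\lambda_i^{p_i}\sigma(a_i)=b_i\lambda_{i-1}\qquad(1\leq i\leq j).
\end{equation}
Each of them is induced by an isomorphism $M_j(b)\to M_j(a)$.}

\head{Proof.} If (\ref{cond}) holds, the substitution (\ref{form}) gives the
polynomial identity
\begin{equation}\label{ident}
\varphi(x_i^{p_i}-b_ix_{i-1}u^{e_i})
=s^{p_id_i}\lambda_i^{p_i}\,(x_i^{p_i}-a_ix_{i-1}u^{e_i})^\sigma .
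\end{equation}
So we obtain an isomorphism $M_j(b)\to M_j(a)$ by setting
$\varphi(y_i)=s^{p_id_i}\lambda_i^{p_i}y_i^\sigma$.

Conversely, let $\varphi:A_j(b)\to A_j(a)$ be an isomorphism. The data in
(\ref{form}) are unique if they exist, and an isomorphism $A(b)\to A(a)$
restricts to all finite stages. We may therefore assume that $j$ is finite.

We claim that $A_j(a)\otimes\bar k$ is a domain. Put $q_i=p_{i+1}\cdots p_j$,
with $q_j=1$. Define non-zero constants by $c_{j,\sigma}=1$ and
$c_{i-1,\sigma}=c_{i,\sigma}^{p_i}/\sigma(a_i)$. Then
\[
u\mapsto u,\qquad x_i^\sigma\mapsto c_{i,\sigma}u^{d_i}t_\sigma^{q_i}
\]
is a homomorphism to the polynomial ring
$\bar k[u,t_\sigma\ (\sigma\in\Gamma)]$. In the image of the monomial
(\ref{basis}) the exponent of $t_\sigma$ is $\sum_im_{i,\sigma}q_i$. This is a
mixed radix expansion, so it determines the $m_{i,\sigma}$, and then the
exponent of $u$ determines $m$. Hence the homomorphism is injective, which
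proves the claim.

In both $A_j(a)\otimes\bar k$ and $A_j(b)\otimes\bar k$, the elements of degree
at most $4$ generate the polynomial ring
$P=\bar k[u,x_0^\sigma\ (\sigma\in\Gamma)]$. Thus $\varphi$ restricts to an
automorphism of $P$. Put $\Delta=u\prod_\sigma x_0^\sigma$. A $\bar k$-algebra
map $P\to\bar k$ extends to either algebra by successively extracting roots. It
has exactly $(p_1\cdots p_j)^{|\Gamma|}$ extensions if it does not kill
$\Delta$, and fewer if it does. So $\varphi(\Delta)$ and $\Delta$ have the same
zeros. By the Nullstellensatz and unique factorization, $\varphi$ permutes the
factors $u$, $x_0^\sigma$ of $\Delta$ up to scalars. Comparing degrees, we get
$\varphi(u)=su$ with $s\in k^\times$, and
$\varphi(x_0)\in\bar k^\times x_0^\sigma$ for some $\sigma$.

Suppose that $\varphi(x_{i-1})\in\bar k^\times x_{i-1}^\sigma$. The relations
then give $\varphi(x_i)^{p_i}=c\,(x_i^\sigma)^{p_i}$ for some
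$c\in\bar k^\times$, that is,
\[
\prod_{\rho^{p_i}=c}\big(\varphi(x_i)-\rho x_i^\sigma\big)=0 .
\]
By the claim, $\varphi(x_i)=\rho x_i^\sigma$ for some $\rho\neq0$. As
$\varphi(x_i)$ and $x_i^\sigma$ lie in $A_j(a)\otimes L$, we have $\rho\in L$.
This proves (\ref{form}) by induction. Applying $\varphi$ to the $i$-th relation
now gives (\ref{cond}).\done

\noindent{\bf Lemma 2.2.} {\it We have $M_j(a)\cong M_j(b)$ for all $a,b$ and
all finite $j$. If $k$ is countable and the chain of groups
$Q_j=(L^\times)^{p_1\cdots p_j}$ does not stabilize, then the algebras $A(a)$
fall into uncountably many isomorphism classes.}

\head{Proof.} For the first assertion take $s=1$, $\sigma=1$ and $\lambda_j=1$,
and solve (\ref{cond}) successively for $\lambda_{j-1},\dots,\lambda_0$.

Under the hypotheses of the second, the group
$\widehat L=\varprojlim L^\times/Q_j$ is uncountable. Each of its elements is of
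the form
\[
\theta(a)=\prod_{i\geq1}a_i^{\,p_1\cdots p_{i-1}} .
\]
If $A(a)\cong A(b)$, then $b_i=\sigma(a_i)\lambda_i^{p_i}\lambda_{i-1}^{-1}$ by
Lemma 2.1. The product telescopes, and
$\theta(b)=\lambda_0^{-1}\sigma(\theta(a))$. Hence $\theta$ takes only countably
many values on each isomorphism class.\done

We now realize these algebras by spaces of finite type. For the rest of this
section $k=\Q$ and $p_j$ is the $j$-th odd prime. The field $L$ is $\Q(\sqrt2)$
or $\Q$, and $\cO$ is its ring of integers. All sequences $a,b$ consist of units
of $\cO$, unless stated otherwise. For $1\leq j\leq\infty$ put
\[
B_j=K(\Z,2)\times\prod_{i=0}^jK(\cO,2d_i),\qquad
K_j=\prod_{i=1}^jK(\cO,n_i+1),
\]
where infinite products are replaced by CW-approximations. Let
$u,x_i\in H^*(B_j;\cO)$ be the fundamental classes. Let $X_j(a)$ be the homotopy
fiber of the map
\[
\kappa(a):B_j\to K_j
\]
with components $x_i^{p_i}-a_ix_{i-1}u^{e_i}$, and put $X(a)=X_\infty(a)$.

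The non-zero homotopy groups of $X(a)$ are $\Z$ in degree $2$ and $\cO$ in the
degrees $2d_i$ and $n_i$. So $X(a)$ is of finite type and
$X(a)^{(n_j)}=X_j(a)$. The standard model of a principal fibration with
Eilenberg--Mac~Lane fiber shows that $M_j(a)$ is the minimal model of $X_j(a)$.
Thus
\[
H^*(X_j(a);\Q)=A_j(a),
\]
where $u$ and $x_i$ come from the fundamental classes. We call the isomorphism
(\ref{form}) {\it integral} if $s=\pm1$ and all $\lambda_i$ are units of $\cO$.

\head{Lemma 2.3.} {\it Let $j$ be finite. An isomorphism $A_j(b)\to A_j(a)$ is
induced by a homotopy equivalence $X_j(a)\to X_j(b)$ if and only if it is
integral. It is induced by at most finitely many homotopy classes of maps.}

\head{Proof.} Evaluation of $u$ and $x_i$ identifies $\pi_2$ with $\Z$ and
$\pi_{2d_i}$ with $\cO$. A map inducing (\ref{form}) acts on these groups by
$z\mapsto sz$ and $z\mapsto s^{d_i}\lambda_i\sigma(z)$. If it is an equivalence,
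then $s=\pm1$ and the $\lambda_i$ are units.

Conversely, for integral data these formulas define a self-equivalence $\beta$
of $B_j$. The formulas $z\mapsto s^{p_id_i}\lambda_i^{p_i}\sigma(z)$ define a
self-equivalence $\gamma$ of $K_j$. The identity (\ref{ident}) holds in
$H^*(B_j;\cO)$ and says that
$\kappa(b)\circ\beta\simeq\gamma\circ\kappa(a)$. An induced map of homotopy
fibers is the required equivalence.

For the last assertion write $Y=X_j(a)$. The effect of a map $Y\to X_j(b)$ on
rational cohomology determines its image in the finitely generated abelian group
$[Y,B_j]$ up to torsion. The non-empty fibers of $[Y,X_j(b)]\to[Y,B_j]$ are
orbits of the group
\[
[Y,\Omega K_j]=\prod_{i=1}^jH^{n_i}(Y;\cO).
\]
This group is finite, because the $n_i$ are odd and $A_j(a)$ is evenly
graded.\done

\noindent{\bf Lemma 2.4.} {\it Let $g_j:Y^{(n_j)}\to X_j(a)$, $j\geq1$, be
homotopy equivalences such that $g_{j+1}^{(n_j)}$ and $g_j$ agree on rational
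cohomology for all $j$. Then $Y\simeq X(a)$.}

\head{Proof.} Let $E_j$ be the set of homotopy classes of equivalences
$Y^{(n_j)}\to X_j(a)$ which agree with $g_j$ on rational cohomology. It is
non-empty, and finite by Lemma 2.3. The map
$H^*(Y^{(n_j)};\Q)\to H^*(Y^{(n_{j+1})};\Q)$ is injective, being isomorphic to
the inclusion $A_j(a)\subset A_{j+1}(a)$. So Postnikov truncation sends
$E_{j+1}$ to $E_j$.

An inverse limit of non-empty finite sets is non-empty. An element of
$\varprojlim E_j$ gives an element of $\varprojlim\,[Y,X_j(a)]$. It comes from a
map $Y\to X(a)$, since $X(a)$ is the homotopy limit of its Postnikov tower
\cite[IX.3]{BK}. This map is bijective on all homotopy groups.\done

\noindent{\bf Proposition 2.5.} {\it Let ${\bf 1}=(1,1,\dots)$. The members of
$\SNT(X({\bf 1}))$ are exactly the homotopy types of the spaces $X(a)$.
Moreover, $X(a)\simeq X(b)$ if and only if $A(a)\cong A(b)$, if and only if
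{\rm (\ref{cond})} for $j=\infty$ has a solution in units of $\cO$ for some
$\sigma\in\Gamma$.}

\head{Proof.} For sequences of units, the isomorphism found in the proof of
Lemma 2.2 is integral. So $X_j(a)\simeq X_j({\bf 1})$ for all finite $j$ by
Lemma 2.3, and $X(a)$ belongs to $\SNT(X({\bf 1}))$.

Conversely, let $Y$ belong to this set. We construct units $a_j$ and
equivalences $g_j$ as in Lemma 2.4 by induction. Take $a_1=1$ and any
equivalence $g_1$. Given $a_1,\dots,a_j$ and $g_j$, put
$a'=(a_1,\dots,a_j,1,1,\dots)$ and choose an equivalence
$h:Y^{(n_{j+1})}\to X_{j+1}(a')$. The self-equivalence
$g_j\circ(h^{(n_j)})^{-1}$ of $X_j(a')$ induces an integral isomorphism, with
data $s,\sigma,\lambda_0,\dots,\lambda_j$, say. Put
\[
\lambda_{j+1}=1,\qquad a_{j+1}=\lambda_j^{-1}.
\]
The extended data define an integral isomorphism $A_{j+1}(a)\to A_{j+1}(a')$. It
is induced by an equivalence $f:X_{j+1}(a')\to X_{j+1}(a)$, and
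$g_{j+1}=f\circ h$ has the required property. Thus $Y\simeq X(a)$.

Clearly $X(a)\simeq X(b)$ implies $A(a)\cong A(b)$. If $A(a)\cong A(b)$, then
(\ref{cond}) has a solution in $L^\times$. Let $\nu:L^\times\to\Z$ be the
valuation at a non-zero prime of $\cO$. As $a_i$ and $b_i$ are units, we have
$\nu(\lambda_{i-1})=p_i\nu(\lambda_i)$ for all $i$. So each $\nu(\lambda_i)$ is
divisible by arbitrarily large integers and vanishes. Hence all $\lambda_i$ are
units. Finally, a solution in units, together with $s=1$, gives compatible
integral isomorphisms $A_j(b)\to A_j(a)$. Then $X(a)\simeq X(b)$ by Lemmas 2.3
and 2.4.\done

\noindent{\bf Proof of Theorem 1.2.} Take $L=\Q(\sqrt2)$ and $X=X({\bf 1})$. By
Proposition 2.5 it remains only to decide when (\ref{cond}) is solvable in
units.

The units of $\cO=\Z[\sqrt2]$ are the numbers $\pm\varepsilon^l$, where
$\varepsilon=1+\sqrt2$ and $l\in\Z$. The conjugate of $\varepsilon$ is
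$-\varepsilon^{-1}$. Write $a_i=\pm\varepsilon^{\alpha_i}$,
$b_i=\pm\varepsilon^{\beta_i}$ and $\lambda_i=\pm\varepsilon^{l_i}$. Put
$\eta=1$ if $\sigma=1$, and $\eta=-1$ otherwise. As every $p_i$ is odd, the
signs in (\ref{cond}) can always be corrected by choosing the signs of
$\lambda_1,\lambda_2,\dots$ in turn. So the equations to be solved are
\begin{equation}\label{expo}
p_il_i-l_{i-1}=\beta_i-\eta\alpha_i\qquad(i\geq1),
\end{equation}
or equivalently
\[
p_1\cdots p_j\,l_j=l_0+\sum_{i=1}^j(\beta_i-\eta\alpha_i)\,p_1\cdots p_{i-1}
\qquad(j\geq1).
\]
By the Chinese Remainder Theorem, $C=\varprojlim\Z/p_1\cdots p_j$. Every element
of this group is of the form
\[
c(a)=\sum_{i\geq1}\alpha_i\,p_1\cdots p_{i-1}.
\]
For a given $l_0$, the equations (\ref{expo}) have a solution in integers if and
only if $l_0+c(b)-\eta c(a)=0$ in $C$. Therefore $X(a)\simeq X(b)$ if and only
if $c(b)\equiv\pm c(a)$ modulo $\Z$, and $X(a)\mapsto c(a)$ is the desired
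bijection.\done

\noindent{\bf Proof of Corollary 1.3.} The rational cohomology algebra of a
space $Y$ is determined by $Y_{(0)}$, and also by any one $Y_{(p)}$. So
Theorem 1.2 gives (i) and the injectivity of $\delta$. Now choose $Y\neq X$ in
$\SNT(X)$, and consider the family which is $Y_{(2)}$ at the prime $2$ and
$X_{(p)}$ at the odd primes. A preimage under $\delta$ would have the rational
cohomology algebra of both $X$ and $Y$, which is impossible. This proves (ii).

For (iii) take $L=\Q$ and $W=X({\bf 1})$. If all $a_i=\pm1$, then $\lambda_0=1$
and $\lambda_i=a_1\cdots a_i$ solve (\ref{cond}) with $b={\bf 1}$. Hence
$\SNT(W)=*$ by Proposition 2.5. On the other hand, the chain
$(\Q^\times)^{p_1\cdots p_j}$ is strictly decreasing. By Lemma 2.2 the rational
spaces with models $M(a)$, where now $a_i\in\Q^\times$, give uncountably many
members of $\SNT(W_{(0)})$.\done

\section{Proof of Theorems 1.4 and 1.5}

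Let $M=(\Lambda V,d)$ be a minimal algebra over $k$. As observed by Sullivan
\cite[\S6]{Su}, the automorphisms of the finitely generated differential algebra
$M^{(n)}$ form a linear algebraic group $G_n$ over $k$. Restriction gives
homomorphisms $G_m\to G_n$ for $m\geq n$. Their images form a descending chain
of closed subgroups of $G_n$. So they are equal to a fixed subgroup $H_n$ for
all large $m$.

To show that $M$ is determined by its truncations, it suffices to verify the
Mittag-Leffler condition for the tower $\{G_n(k)\}$. Indeed, suppose that the
sets $I_n$ of isomorphisms $N^{(n)}\to M^{(n)}$ are all non-empty. The image of
$I_m\to I_n$ is a single orbit of the image of $G_m(k)\to G_n(k)$. Under the
Mittag-Leffler condition these nested orbits stabilize. The stable images form a
tower of surjections of non-empty sets, and an element of its limit is an
isomorphism $N\to M$.

\head{Proof of Theorem 1.4.} Let $M$ be the minimal model of $X$. The dual of
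the Hurewicz homomorphism is the map $H^n(M)\to V^n$ which takes the linear part
of a cocycle \cite{FHT}. Suppose that it vanishes for $n>r$. Then for $n>r$ the
differential induces an injection
\[
V^n=M^n/(M^{(n-1)})^n\longrightarrow H^{n+1}(M^{(n-1)}).
\]
For if $v\in V^n$ and $dv=dw$ with $w\in M^{(n-1)}$, then $v-w$ is a cocycle
with linear part $v$, and so $v=0$.

This injection is $G_n$-equivariant. By induction on $n$, an element of the
kernel of $G_n\to G_r$ therefore acts unipotently in each degree of $M^{(n)}$.
So for $m\geq n\geq r$ the kernel $U$ of $G_m\to G_n$ is unipotent. In
characteristic zero the Galois cohomology set $H^1(\Q,U)$ is trivial
\cite[III.2.1]{Se}. Hence, for large $m$, the image of $G_m(\Q)$ is all of
$H_n(\Q)$. This is the Mittag-Leffler condition.

The last sentence of the theorem holds because decomposable cohomology classes
vanish on spheres and Whitehead products vanish in homology.\done

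For Theorem 1.5 we need the following fact about algebraic groups.

\head{Lemma 3.1.} {\it Suppose that $k$ satisfies condition {\rm (ii)} of
Theorem 1.5 and is not real closed. Let $H$ be a linear algebraic group over
$k$. Then $H(k)$ has a subgroup $H^+$ of finite index which lies in the image of
$G(k)$ for every surjection $G\to H$ of linear algebraic groups over $k$.}
\bigskip

We postpone its proof and first deduce the theorem.

\head{Proof of Theorem 1.5.} Assume (i), with $k$ countable, and let $L/k$ be a
finite Galois extension. Choose a sequence $p_1,p_2,\dots$ in which every prime
occurs infinitely often. By Lemma 2.2 the chain $(L^\times)^{p_1\cdots p_j}$
stabilizes. Its stable term is divisible, since the sequence contains each prime
arbitrarily late.

For an arbitrary finite extension $L$, let $L'$ be its Galois closure over $k$.
Put $r=[L':L]$ and choose $m$ such that $(L'^\times)^m$ is divisible. The image
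of this group under the norm is a divisible subgroup of $L^\times$ containing
$(L^\times)^{mr}$. Being divisible, it is also contained in $(L^\times)^{mr}$.
This proves (ii).

Now assume (ii), with $k$ of any cardinality, and fix $n$. Suppose first that
$k$ is real closed. The images of the groups $G_m(k)$ are semi-algebraic
subgroups of $G_n(k)$, by the Tarski--Seidenberg theorem. They stabilize,
because a semi-algebraic group satisfies the descending chain condition on
semi-algebraic subgroups \cite[\S2]{P}. If $k$ is not real closed, then by
Lemma 3.1 these images lie between $H_n^+$ and $H_n(k)$ for large $m$. As the
index is finite, they stabilize in this case too.\done

\noindent{\bf Proof of Lemma 3.1.} We first show that
$\mathcal G=\Gal(\bar k/k)$ is procyclic and torsion free. Let $L/k$ be finite,
and let $(L^\times)^m$ be divisible. For $z\in L^\times$ we have $z^m=w^m$ with
$w\in(L^\times)^m$. Hence
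\begin{equation}\label{roots}
L^\times=\mu(L)\cdot(L^\times)^m,
\end{equation}
where $\mu(L)$ is the group of roots of unity in $L$.

Let $K$ be obtained from $k$ by adjoining all roots of unity. By (\ref{roots}),
every finite extension of $K$ has a divisible multiplicative group. By Kummer
theory it has no non-trivial cyclic extension. A non-trivial finite Galois group
has a non-trivial cyclic subgroup, so $K=\bar k$. Thus $\mathcal G$ is abelian.

Let $p$ be a prime, and let $L$ be obtained from $k$ by adjoining the $p$-th
roots of unity. Its degree is prime to $p$. By (\ref{roots}) the group
$L^\times/(L^\times)^p$ has order at most $p$. Kummer theory now shows that the
Sylow $p$-subgroup of $\mathcal G$ is procyclic. So $\mathcal G$ is procyclic.

Suppose that $\mathcal G$ has a non-trivial element of finite order. Its fixed
field $F$ is real closed by the Artin--Schreier theorem, and $F/k$ is Galois
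because $\mathcal G$ is abelian. An automorphism of $F/k$ preserves the ordering
of $F$, so it fixes each root in $F$ of each polynomial over $k$. Hence $F=k$,
contrary to the hypothesis.

It follows that $k$ has cohomological dimension at most one. By Steinberg's
theorem (\cite{St}, see also \cite[III.2.2--2.3]{Se}), every connected reductive
group over such a field has a Borel subgroup defined over $k$.

Write the identity component of $H$ as $H^0=U\rtimes H'$ over $k$, with $U$
unipotent and $H'$ reductive. Let $TU^+$ and $TU^-$ be opposite Borel subgroups
of $H'$ over $k$, with common maximal torus $T$. Multiplication identifies
$U^-\times T\times U^+$ with an open subset $\Omega$ of $H'$, and $H'(k)$ is
Zariski dense in $H'$ \cite[\S14, \S18]{B}. Hence
$H'(k)=\Omega(k)\cdot\Omega(k)$. If $E$ is the normal subgroup of $H^0(k)$
generated by its unipotent elements, we conclude that
\[
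H^0(k)=E\cdot T(k).
\]

Let $L/k$ be a Galois extension of degree $r$ which splits $T$, and choose $m$
such that $T(L)^m$ is divisible. The image $D$ of this group under the norm
$T(L)\to T(k)$ is divisible and contains $T(k)^{mr}$. The quotient
$T(k)/T(k)^{mr}$ embeds in $H^1(\mathcal G,T[mr])$, where $T[mr]$ is the finite
group of $mr$-torsion points. This cohomology group is finite, because a cocycle
is determined by its value on a topological generator of $\mathcal G$. Therefore
\[
H^+=E\cdot D
\]
has finite index in $H(k)$.

Finally let $G\to H$ be surjective. A unipotent element of $H(k)$ is the
exponential of a nilpotent element of the Lie algebra of $H$. Lift the latter to
the Lie algebra of $G$, take the nilpotent part of the lift, and exponentiate.
This shows that the image of $G(k)$ contains $E$. Next, a maximal torus $T'$,
defined over $k$, of the preimage of $T$ maps onto $T$. Surjections of tori
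split up to isogeny, so some power map $t\mapsto t^q$ of $T$, with $q\geq1$,
factors through $T'$ over $k$. Hence the image of $G(k)$ contains
$T(k)^q\supset D^q=D$.\done

\begin{thebibliography}{99}

\bibitem{A} J.~F.~Adams, An example in homotopy theory, Proc. Cambridge Philos.
Soc. 53 (1957), 922--923.

\bibitem{B} A.~Borel, Linear Algebraic Groups, second edition, Graduate Texts in
Math. 126, Springer, 1991.

\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, Homotopy Limits, Completions and
Localizations, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, Rational Homotopy
Theory, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{G} B.~I.~Gray, Spaces of the same $n$-type, for all $n$, Topology 5
(1966), 241--243.

\bibitem{HS} S.~Halperin and J.~Stasheff, Obstructions to homotopy equivalences,
Adv. Math. 32 (1979), 233--279.

\bibitem{Mc} C.~A.~McGibbon, Clones of spaces and maps in homotopy theory,
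Comment. Math. Helv. 68 (1993), 263--277.

\bibitem{MM} C.~A.~McGibbon and J.~M.~M\o ller, On spaces with the same $n$-type
for all $n$, Topology 31 (1992), 177--201.

\bibitem{MM2} C.~A.~McGibbon and J.~M.~M\o ller, How can you tell two spaces
apart when they have the same $n$-type for all $n$?, in: Adams Memorial
Symposium on Algebraic Topology, London Math. Soc. Lecture Note Series,
Cambridge Univ. Press, 1992, 131--143.

\bibitem{P} A.~Pillay, On groups and fields definable in o-minimal structures,
J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{Se} J.-P.~Serre, Galois Cohomology, Springer, 1997.

\bibitem{St} R.~Steinberg, Regular elements of semisimple algebraic groups,
Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem{Su} D.~Sullivan, Infinitesimal computations in topology, Publ. Math.
IH\'ES 47 (1977), 269--331.

\bibitem{W} C.~Wilkerson, Classification of spaces of the same $n$-type for all
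$n$, Proc. Amer. Math. Soc. 60 (1976), 279--285.

\end{thebibliography}

\end{document}
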